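\documentclass[a4paper,10pt]{amsart}

\usepackage[left=1.33in,right=1.33in,top=1.1in,bottom=1.1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amsmath,amssymb,colonequals}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\OR}{\overline{R}}
\DeclareMathOperator{\ORS}{\overline{R}_{mon}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the tower bound for monotone colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of the $r$-element subsets of $\{1,\dots,N\}$ with two signs is \emph{$r$-monotone} if, within each set of $r+1$ elements, the sign changes at most once as we run through the $r$-element subsets in lexicographic order.
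Balko proved that, for every $r \geq 3$, there are such colorings with $N \geq \tow_{r-1}((1-o(1))n)$ and with no monochromatic monotone path on $2n+r-1$ vertices.
Here $\tow_1(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.

We give a short self-contained proof of this theorem.
Once the colorings are defined on all sequences of vertices, rather than only on increasing ones, their monotonicity follows from a single interlacing step.
We also show that the factor $1-o(1)$ can be replaced by $2-o(1)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout the paper, $r \geq 2$ is an integer and $[N]$ stands for $\{1,\dots,N\}$.
We write $\mathcal{K}^r_N$ for the complete $r$-uniform hypergraph on a linearly ordered set of $N$ vertices.
Any vertices $v_1<\dots<v_n$ of $\mathcal{K}^r_N$ determine a copy of the \emph{monotone path} $\mathcal{P}^r_n$, whose edges are the sets $\{v_i,\dots,v_{i+r-1}\}$ with $i \in [n-r+1]$.
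A \emph{coloring} of $\mathcal{K}^r_N$ gives each edge one of the colors $-1$ and $+1$.
The least $N$ for which no coloring of $\mathcal{K}^r_N$ avoids a monochromatic copy of $\mathcal{P}^r_n$ is the \emph{ordered Ramsey number} $\OR(\mathcal{P}^r_n)$.

These numbers go back to Erd\H{o}s and Szekeres~\cite{erdSze35}, whose results on monotone subsequences and on cups and caps correspond to the formulas $\OR(\mathcal{P}^2_n)=(n-1)^2+1$ and $\OR(\mathcal{P}^3_n)=\binom{2n-4}{n-2}+1$.
For larger $r$, the growth is measured by the \emph{tower function}, given by $\tow_1(x) \colonequals x$ and $\tow_{h+1}(x) \colonequals 2^{\tow_h(x)}$.
Sharpening estimates of Fox, Pach, Sudakov, and Suk~\cite{fpss12}, Moshkovitz and Shapira~\cite{moshSha14} obtained
\begin{equation}
\label{eq-paths}
\OR(\mathcal{P}^r_{n+r-1}) = \tow_{r-1}((2-o(1))n)
\end{equation}
for every $r \geq 3$.

Colorings that come from geometry are often \emph{transitive}, meaning that the vertices of each monochromatic monotone path span a monochromatic complete hypergraph.
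Eli\'{a}\v{s} and Matou\v{s}ek~\cite{eliMat13} and Moshkovitz and Shapira~\cite{moshSha14} asked how the growth in~\eqref{eq-paths} is affected if only transitive colorings are allowed.
The height of the tower turns out to stay the same.
This was shown for $r=4$ in~\cite{eliMat13} and for all $r$ by Balko~\cite{balko19}, who worked in the following smaller class of colorings.

\subsection{Monotone colorings}
\label{subsec:monotone}

A sequence of numbers is \emph{monotone} if it is nondecreasing or nonincreasing.
If $X$ is a sequence, then $X^{(i)}$ denotes $X$ with its $i$th term removed.
We identify each edge of $\mathcal{K}^r_N$ with the increasing sequence of its vertices.
A coloring $c$ of $\mathcal{K}^r_N$ is \emph{$r$-monotone} if $(c(X^{(1)}),\dots,c(X^{(r+1)}))$ is monotone for each increasing sequence $X$ of $r+1$ vertices.
Such a coloring is transitive, because a monotone sequence with equal ends is constant.

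Monotone colorings are also known as \emph{signotopes}~\cite{felWei01} and as elements of the higher Bruhat orders~\cite{zieg93}, and they encode certain arrangements of pseudohyperplanes.
Recently, Chen and Pohoata~\cite{chenPoh26} used them to bound Ramsey functions of point sequences in $\mathbb{R}^d$ whose projections have cyclic order type.

\section{Our results}
\label{sec:ourResults}

Allowing only $r$-monotone colorings in the definition of $\OR(\mathcal{P}^r_n)$ gives the \emph{monotone Ramsey number} $\ORS(\mathcal{P}^r_n)$.
Balko's theorem~\cite[Theorem~2]{balko19} says that
\[\ORS(\mathcal{P}^r_{2n+r-1}) \geq \tow_{r-1}((1-o(1))n)\]
for every $r \geq 3$.
Most of his proof, which is the only one we know of, is spent on verifying that the constructed coloring is monotone.
Our main contribution is a proof in which this verification takes two paragraphs.
We obtain the theorem with an explicit error term that does not depend on~$r$.

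\begin{theorem}
\label{thm-lowerBound}
All integers $r \geq 3$ and $n \geq 5$ satisfy
\[\ORS(\mathcal{P}^r_{2n+r-1}) > \tow_{r-1}(n-3).\]
\end{theorem}

The coloring behind Theorem~\ref{thm-lowerBound} is essentially Balko's, and the new part is its analysis.
We compare the two arguments at the end of Section~\ref{sec:proofLowerBound}.
No result from the literature is used in our proofs.

Our argument has the form of a stepping-up lemma, so it can be started from a different initial coloring.
With little extra work, this doubles the constant at the top of the tower.

\begin{theorem}
\label{thm-improved}
All integers $r \geq 3$ and $n \geq 5$ satisfy
\[\ORS(\mathcal{P}^r_{2n+r-1}) > \tow_{r-1}(2n-\lceil\log_2 n\rceil-3).\]
\end{theorem}

For $r \geq 4$, Theorem~\ref{thm-improved} improves the lower bounds from~\cite{balko19,eliMat13}.
The upper bound supplied by~\eqref{eq-paths} is $\tow_{r-1}((4-o(1))n)$.
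It is attained for $r=3$~\cite{erdSze35}, but we do not know the correct constant for any larger $r$.

\section{Proof of Theorem~\ref{thm-lowerBound}}
\label{sec:proofLowerBound}

We construct the colorings by induction on $r$.
In each step, we replace a sequence of vertices by the sequence of its consecutive ``differences'' and apply the previous coloring.
The differences of an increasing sequence need not increase, and so we color all sequences, including those with repeated terms.

We begin by defining the differences.
For nonnegative integers $x$ and $y$, let $\delta(x,y)$ be the least integer $t \geq 0$ with $\lfloor x/2^t\rfloor=\lfloor y/2^t\rfloor$.
Thus $\delta(x,x)=0$ and, for $x \neq y$, the number $\delta(x,y)$ is the highest position at which the binary digits of $x$ and $y$ differ, the lowest position being~$1$.
At this position, the smaller number has the digit $0$ and the larger one has the digit $1$.
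If $x \leq y \leq z$, then $\lfloor x/2^t\rfloor \leq \lfloor y/2^t\rfloor \leq \lfloor z/2^t\rfloor$ for every $t$, and hence
\begin{equation}
\label{eq-max}
\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
We set
\[\gamma(x,y) \colonequals \sgn(y-x)\cdot\delta(x,y)
\quad\text{and}\quad
\Gamma(x_1,\dots,x_k) \colonequals (\gamma(x_1,x_2),\dots,\gamma(x_{k-1},x_k)).\]
We say that $b$ \emph{lies between} $a$ and $c$ if $a \leq b \leq c$ or $a \geq b \geq c$.

\begin{lemma}
\label{lem-gamma}
The following statements hold for all nonnegative integers $x,y,z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item-monotone} The function $\gamma(x,y)$ is nonincreasing in $x$ and nondecreasing in $y$.
\item\label{item-between} The number $\gamma(x,z)$ lies between $\gamma(x,y)$ and $\gamma(y,z)$.
\item\label{item-proper} If $x \neq y$ and $y \neq z$, then $\gamma(x,y) \neq \gamma(y,z)$.
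\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq-max}, the value $\delta(x,y)$ does not decrease as $y$ moves away from $x$ in either direction.
So $\gamma(x,y)$ is nondecreasing in $y$, and~\ref{item-monotone} follows from $\gamma(x,y)=-\gamma(y,x)$.

If $y$ lies between $x$ and $z$, then $\gamma(x,z)$ equals $\gamma(x,y)$ or $\gamma(y,z)$ by~\eqref{eq-max}.
If $y>\max\{x,z\}$, then~\ref{item-monotone} gives $\gamma(y,z) \leq \gamma(x,z) \leq \gamma(x,y)$, and if $y<\min\{x,z\}$, it gives the reverse inequalities.
This proves~\ref{item-between}.

Finally, if $\gamma(x,y)=\gamma(y,z) \neq 0$, then $y$ is the larger number in one of the two pairs and the smaller number in the other.
Its digit at the position $\delta(x,y)=\delta(y,z)$ would then be both $1$ and~$0$.
This proves~\ref{item-proper}.
\end{proof}

We now state what the induction maintains.
A sequence is \emph{proper} if no two of its consecutive terms are equal.
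An \emph{$r$-block} of a sequence is a subsequence formed by $r$ consecutive terms.
For a finite set $V$ of integers and a positive integer $\ell$, we call a function $f \colon V^r \to \{-1,+1\}$ \emph{$\ell$-good} if it satisfies the following three conditions.
\begin{enumerate}[label=(\Alph*)]
\item\label{item-A} For every $i \in [r]$, the function $(-1)^{r-i}f$ is nondecreasing in the $i$th variable.
\item\label{item-B} For every $X \in V^{r+1}$, the sequence $(f(X^{(1)}),\dots,f(X^{(r+1)}))$ is monotone.
\item\label{item-C} For every proper $X \in V^{\ell+r-1}$, the function $f$ takes both values on the $r$-blocks of~$X$.
\end{enumerate}
These conditions are preserved if we pass to a subset of $V$ or rename the elements of $V$ while keeping their order.

The induction starts with the \emph{comparison function} on $V^2$, defined by $f(x,y)=+1$ for $x<y$ and by $f(x,y)=-1$ for $x \geq y$.
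This function is $|V|$-good.
Indeed, \ref{item-A} is clear.
Condition~\ref{item-B} says that $f(x,y)=f(y,z)$ implies $f(x,z)=f(x,y)$, which is the transitivity of $<$ and of $\geq$.
For~\ref{item-C}, a proper sequence on whose $2$-blocks $f$ is constant is strictly monotone and so it has at most $|V|$ terms.

\begin{lemma}
\label{lem-step}
Let $m$ be a positive integer, $V \colonequals \{-m,\dots,m\}$, and $W \colonequals \{0,\dots,2^m-1\}$.
If $f$ is an $\ell$-good function on $V^r$, then $g(X) \colonequals f(\Gamma(X))$ is an $\ell$-good function on $W^{r+1}$.
\end{lemma}
\begin{proof}
The function $g$ is well defined, since $\gamma$ maps $W^2$ into $V$.

To verify~\ref{item-A}, increase the $i$th term of a sequence $X \in W^{r+1}$.
This affects only the terms of $\Gamma(X)$ with indices $i-1$ and $i$, where they exist.
By Lemma~\ref{lem-gamma}\ref{item-monotone}, the former does not decrease and the latter does not increase.
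By~\ref{item-A} for $f$, the function $(-1)^{r+1-i}f$ is nondecreasing in the former variable and nonincreasing in the latter.
Hence $(-1)^{r+1-i}g(X)$ does not decrease.

To verify~\ref{item-B}, let $X=(x_1,\dots,x_{r+2}) \in W^{r+2}$ and $Y=(y_1,\dots,y_{r+1}) \colonequals \Gamma(X)$.
Put $a_i \colonequals g(X^{(i)})$ for $i \in [r+2]$ and $b_i \colonequals f(Y^{(i)})$ for $i \in [r+1]$.
Removing the first or the last term of $X$ removes the first or the last term of $Y$, so $a_1=b_1$ and $a_{r+2}=b_{r+1}$.
For $2 \leq i \leq r+1$, the three sequences
\[
\begin{array}{r@{\;=\;}l@{\;}c@{\;}l}
Y^{(i-1)} & (y_1,\dots,y_{i-2}, & \gamma(x_i,x_{i+1}), & y_{i+1},\dots,y_{r+1}),\\[2pt]
\Gamma(X^{(i)}) & (y_1,\dots,y_{i-2}, & \gamma(x_{i-1},x_{i+1}), & y_{i+1},\dots,y_{r+1}),\\[2pt]
Y^{(i)} & (y_1,\dots,y_{i-2}, & \gamma(x_{i-1},x_i), & y_{i+1},\dots,y_{r+1})
\end{array}
\]
agree outside a single coordinate.
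In that coordinate, the entry of the second sequence lies between the other two by Lemma~\ref{lem-gamma}\ref{item-between}.
As $f$ is monotone in each variable by~\ref{item-A}, the number $a_i$ lies between $b_{i-1}$ and $b_i$.
The sequence $(b_1,\dots,b_{r+1})$ is monotone by~\ref{item-B} for $f$.
Therefore
\[a_1=b_1 \leq a_2 \leq b_2 \leq \dots \leq a_{r+1} \leq b_{r+1}=a_{r+2},\]
or the same holds with all inequalities reversed.
In particular, $(a_1,\dots,a_{r+2})$ is monotone.

To verify~\ref{item-C}, let $X \in W^{\ell+r}$ be proper.
Then $\Gamma(X) \in V^{\ell+r-1}$ is proper by Lemma~\ref{lem-gamma}\ref{item-proper}.
The values of $g$ on the $(r+1)$-blocks of $X$ are the values of $f$ on the $r$-blocks of $\Gamma(X)$, and these include both signs by~\ref{item-C} for $f$.
\end{proof}

Repeated use of Lemma~\ref{lem-step} produces a tower.

\begin{corollary}
\label{cor-tower}
Let $t \geq 2$ be an integer and suppose that there is an $\ell$-good function on $V^3$ with $|V| \geq 2^{t+2}$.
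Then $\ORS(\mathcal{P}^r_{\ell+r-1})>\tow_{r-1}(t)$ for every $r \geq 3$.
\end{corollary}
\begin{proof}
We claim that, for every $r \geq 3$, there is an $\ell$-good function $f_r$ of $r$ variables over a set of size $4\tow_{r-1}(t)$.
For $r=3$, this follows from the assumption.
Suppose that it holds for $r$ and let $T \colonequals \tow_{r-1}(t) \geq 4$.
Since $4T \geq 2(T+2)+1$, we can restrict and rename the ground set and apply Lemma~\ref{lem-step} with $m=T+2$.
This yields $f_{r+1}$ over a set of size $2^{T+2}=4\tow_r(t)$.

Now color each edge $v_1<\dots<v_r$ on the ground set of $f_r$ with $f_r(v_1,\dots,v_r)$.
This coloring is $r$-monotone by~\ref{item-B}.
Increasing sequences are proper, so by~\ref{item-C} it has no monochromatic copy of $\mathcal{P}^r_{\ell+r-1}$.
\end{proof}

To finish the proof of Theorem~\ref{thm-lowerBound}, take the comparison function over $\{-(n-1),\dots,n\}$, which is $2n$-good, and discard the element $n$.
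Lemma~\ref{lem-step} with $m=n-1$ turns it into a $2n$-good function of three variables over a set of size $2^{n-1}$.
Corollary~\ref{cor-tower} with $\ell=2n$ and $t=n-3$ gives the theorem.
\qed

\medskip
\paragraph{\textbf{Comparison with the proof by Balko}}
The function $\delta$ comes from the stepping-up lemma of Erd\H{o}s and Hajnal; see~\cite{cfs13}.
Recording a differing position together with the digit found there, in order to shrink the alphabet of a proper sequence, is the deterministic coin tossing of Cole and Vishkin~\cite{coleVis86}.
Balko~\cite{balko19}, building on~\cite{moshSha14}, colors an edge by iterating $\Gamma$ on vertices that are nested families of sets.
If these families are read as binary numbers, his function $\gamma$ becomes ours, except that we also allow the value $\gamma(x,x)=0$.
This makes our vertex sets in Theorem~\ref{thm-lowerBound} slightly smaller than his.
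For distinct arguments, the facts in Lemma~\ref{lem-gamma} appear in~\cite{balko19} as well (see Lemmas~9 and~10 there and the surrounding text), and our treatment of~\ref{item-C} is his argument against long paths.

The difference lies in the proof of monotonicity~\cite[Lemma~11]{balko19}.
Balko's induction splits off the \emph{last} application of $\Gamma$.
It stays within increasing sequences of vertices, but it has to combine two monotone sequences term by term using $\gamma$, and such a combination is not monotone in general.
He therefore tracks the parities and positions of the possible strict inequalities through a long case analysis.
We split off the \emph{first} application of $\Gamma$.
This requires~\ref{item-B} for arbitrary sequences, and in return the induction step involves only one monotone sequence, which the new one interlaces.

\section{Proof of Theorem~\ref{thm-improved}}
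\label{sec:proofImproved}

We apply Corollary~\ref{cor-tower} to a larger initial set, modeled on the Erd\H{o}s--Szekeres construction for cups and caps~\cite{erdSze35}.
Write the elements of $\{0,\dots,2^{2n}-1\}$ with $2n$ binary digits and let $U$ consist of those with $n$ zeros and $n$ ones.
For $x,y,z \in U$, let $g(x,y,z) \colonequals +1$ if $\gamma(x,y)<\gamma(y,z)$ and $g(x,y,z) \colonequals -1$ otherwise.

\begin{lemma}
\label{lem-middle}
The function $g$ on $U^3$ is $2n$-good.
\end{lemma}
\begin{proof}
Lemma~\ref{lem-step}, applied with $m=2n$ to the comparison function, produces a function whose restriction to $U^3$ is $g$.
So $g$ satisfies~\ref{item-A} and~\ref{item-B}.

Suppose that~\ref{item-C} fails, that is, $g$ is constant on the $3$-blocks of some proper sequence $X=(x_1,\dots,x_{2n+2})$ over $U$.
The sequence $Y=(y_1,\dots,y_{2n+1}) \colonequals \Gamma(X)$ has no zero term and it is proper by Lemma~\ref{lem-gamma}\ref{item-proper}.
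By the definition of $g$, it is thus strictly monotone.
Flipping all $2n$ digits maps $U$ to itself and changes the sign of $\gamma$, so we may assume that $Y$ is increasing.
Choose $p \in [2n+2]$ so that $y_j<0$ for $j<p$ and $y_j>0$ for $j \geq p$.

We show that $x_p$ has the digit $0$ at the position $|y_j|$ for every $j \in [2n+1]$.
If $j \geq p$, then $x_j<x_{j+1}$ and so $x_j$ has the digit $0$ there.
The numbers $x_p,\dots,x_j$ share this digit, since $|y_p|,\dots,|y_{j-1}|$ are smaller than $|y_j|$.
If $j<p$, then $x_j>x_{j+1}$ and so $x_{j+1}$ has the digit $0$ there.
The numbers $x_{j+1},\dots,x_p$ share this digit, since $|y_{j+1}|,\dots,|y_{p-1}|$ are smaller than $|y_j|$.

As $x_p$ has only $n$ zeros, $Y$ has at most $n$ positive terms and at most $n$ negative terms.
This is impossible, because it has $2n+1$ terms.
\end{proof}

We have $|U|=\binom{2n}{n} \geq 4^n/(2n) \geq 2^{t+2}$ for $t \colonequals 2n-\lceil\log_2 n\rceil-3$, and $t \geq 2$ because $n \geq 5$.
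Theorem~\ref{thm-improved} now follows from Lemma~\ref{lem-middle} and Corollary~\ref{cor-tower} with $\ell=2n$.
\qed

\end{document}
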